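# A short proof of the greedy base theorem for primitive groups of diagonal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Roney-Dougal determined the size of every greedy base of a primitive group of diagonal type with socle $T^k$. We give a much shorter proof that needs no new machine computation. For $k\ge3$, one inequality for factorials identifies the second base point. For $k=2$, a union bound settles all $T$ except $L_2(q)$, and these groups are handled on the projective line.

## 1. Introduction

A *greedy base* of a permutation group is built by repeatedly choosing a point in a longest orbit of the pointwise stabiliser of the points already chosen, until that stabiliser is trivial. Equivalently, each new point makes the stabiliser as small as possible.

Let $T$ be a non-abelian finite simple group of order $N$. Let $G$ be primitive of diagonal type, so that
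$$T^k\trianglelefteq G\le T^k.(\mathrm{Out}(T)\times S_k).$$
Let $P\le S_k$ be the group induced on the $k$ factors, let $Q=G\cap S_k$, and let $\ell=\lceil\log_N k\rceil$.

**Theorem** (Huang and Roney-Dougal [HR, Theorem 1]). *All greedy bases of $G$ have the same size $\mathcal G(G)$, given as follows.*

* *(i) If $k=2$, then $\mathcal G(G)=3$, except that $\mathcal G(G)=4$ when $T\in\{A_5,A_6\}$ and $G=T^2.(\mathrm{Out}(T)\times S_2)$.*
* *(ii) If $P\notin\{A_k,S_k\}$, then $\mathcal G(G)=2$.*
* *(iii) If $k\ge3$ and $P\in\{A_k,S_k\}$, then $\mathcal G(G)=\ell+1$, except that $\mathcal G(G)=\ell+2$ when $k=N^\ell$, or when $k\in\{N^\ell-2,N^\ell-1\}$ and $Q=S_k$.*

In (iii), the statement in [HR] has the misprint $Q=A_k$. Proposition 4.9 of that paper has $Q=S_k$, as here.

**Previous work.** The minimal base sizes of these groups are due to Fawcett [F], whose results include (ii), and Huang [H]. The only proof of the theorem known to me is the one in [HR]. It starts from these base sizes and from several results of Freedman, Huang, Lee and Rekvényi [FHLR]. For $k=2$ it classifies the elements of prime order that centralise or invert a chosen torus element, estimates their class sizes, and treats more than sixty groups by computer.

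**What is new.** Only the proof is new. It uses no result of [HR] or [FHLR], and it does not assume the formula for the minimal base size. There are three simplifications.

* For $k\ge N-2$, inequality (2) below replaces the case-by-case comparison of partitions.
* For $k=2$, we count bad third points in all of $T$ rather than in one conjugacy class. We then need only the *order* of one small centraliser, and nothing about the classes of its elements. An elementary count (Lemma 5) controls the anti-automorphisms.
* For $T=L_2(q)$, one choice of third point works for every second point that can occur, and the exceptions $A_5$ and $A_6$ are explained by hand.

From [HR] I keep the ideas of comparing the second point with a torus element and of refining a nearly balanced partition. Finding bases by counting fixed points goes back to Liebeck and Shalev [LS]. The use of distinguishing partitions for (ii) is Fawcett's.

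**Quoted results.** Write $A=\mathrm{Aut}(T)$. Let $\mathrm{Hol}(T)$ be the group of maps $t\mapsto gt^\alpha$ on $T$, where $g\in T$ and $\alpha\in A$. Call a subset of $T$ *rigid* if its setwise stabiliser in $\mathrm{Hol}(T)$ is trivial. For $k\ge3$ we use two earlier theorems. The first is also an input to [HR].

* **(R)** [H, Theorem 4]. $T$ has a rigid subset of each size $s$ with $3\le s\le N-3$.
* **(D)** [S, Theorem 2], [D, Lemma 1]. If $P\le S_k$ is primitive and does not contain $A_k$, then $\{1,\dots,k\}$ has a partition into at most four parts such that only the identity of $P$ preserves every part.

We also use the classification of finite simple groups, the solubility of $\mathrm{Out}(T)$, Zsigmondy's theorem, and published numerical data on simple groups, stated in Section 5.

## 2. The action

Identify $T$ with $\mathrm{Inn}(T)$. The points are the classes $[v]$ of tuples $v\in T^k$ under simultaneous left multiplication by $T$. Since $G$ is transitive, we may take the first base point to be $[(1,\dots,1)]$. Its stabiliser $D$ satisfies $T\le D\le A\times S_k$. The projection of $D$ to $S_k$ is $P$, and $Q=D\cap S_k$.

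An element $(\alpha,\pi)$ fixes $[v]$ if and only if there is $g\in T$, necessarily unique, with
$$v_{i^\pi}=g\,v_i^{\alpha}\quad\text{for all }i.\tag{1}$$
In that case the map $t\mapsto gt^\alpha$ preserves the multiplicity function $\mu_v(t)=|\{i:v_i=t\}|$.

Let $\Pi_v$ be the partition of $\{1,\dots,k\}$ according to the value of $v_i$. For a partition $\Pi$, let $Y(\Pi)\le S_k$ be the direct product of the symmetric groups on its parts.

## 3. The case $k\ge3$

Suppose that the entries of $v$ form a rigid set and that $P\cap Y(\Pi_v)=1$. Then $D_{[v]}=1$ by (1), so every greedy base has size $2$.

If $P\notin\{A_k,S_k\}$, then $P$ is primitive and $k\ge5$. Refine the partition in (D) to exactly four parts, and label them by a rigid $4$-set. This gives such a $v$ and proves (ii).

If $3\le k\le N-3$, let $v$ list a rigid $k$-set. This proves (iii) for these $k$.

From now on let $k\ge N-2$ and $P\ge A_k$. Let $L$ be the projection of $D$ to $A$. The group $P/Q\cong L/(D\cap A)$ is a section of $\mathrm{Out}(T)$, so it is soluble. Hence $Q\ge A_k$. Put $\kappa=|S_k:Q|\in\{1,2\}$.

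Write $k=aN+r$ with $-N/2<r\le N/2$, so that $a\ge1$. Let $s$ be the least integer with $s\ge\max(3,|r|)$ and $s\equiv r\pmod 2$. Then $3\le s\le N/2$.

**Lemma 1.** *Suppose that $|D_{[v]}|$ is minimal. Then $D_{[v]}=Q\cap Y(\Pi_v)$, and $\mu_v$ takes the values $a+1$, $a$ and $a-1$ exactly $(s+r)/2$, $N-s$ and $(s-r)/2$ times respectively.*

*Proof.* Let $X$ be the group of maps $t\mapsto gt^\alpha$ with $g\in T$ and $\alpha\in L$. Let $v$ be any tuple and put $\mu=\mu_v$. By (1), the stabiliser of $[v]$ in $L\times S_k$ has order
$$F(\mu)=|X_\mu|\prod_{t\in T}\mu(t)!.$$
Since $D$ has index $\kappa$ in $L\times S_k$, we have $|D_{[v]}|\ge F(\mu)/\kappa$. Equality holds if $v$ has a repeated entry, because a transposition then fixes $[v]$.

Put $\lambda=\sqrt{1+1/a}$, so that $1<\lambda^2\le2$. For each integer $j\ge-a$,
$$(a+j)!\ \ge\ a!\,(a\lambda)^j\lambda^{|j|},$$
with equality exactly when $|j|\le1$. Indeed, the right side is $a!\,(a+1)^j$ for $j\ge0$ and $a!\,a^j$ for $j\le0$.

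Write $\delta=\mu-a$ and $\|\delta\|=\sum_t|\delta(t)|$. Since $\sum_t\delta(t)=r$, multiplying these inequalities gives
$$F(\mu)\ \ge\ C\,|X_\mu|\,\lambda^{\|\delta\|},\qquad\text{where }C=(a!)^N(a\lambda)^r.\tag{2}$$
Equality holds exactly when $|\delta(t)|\le1$ for all $t$.

Take $\delta=\pm1$ on a rigid $s$-set, with $(s+r)/2$ plus signs, and $\delta=0$ elsewhere. Then $F(\mu)=C\lambda^s$. A corresponding tuple has a repeated entry, since either $k>N$, or $r\in\{-2,-1,0\}$ and a plus sign occurs. So every minimising $v$ has $F(\mu_v)\le C\lambda^s$.

Now let $v$ be minimising, and suppose that $\|\delta\|<s$. As $\|\delta\|\ge|r|$ and $\|\delta\|\equiv r\pmod2$, this forces $\|\delta\|\le2$ and $s\le4$. The support of $\delta$ lies in some set $\{u,w\}$, where we take $u=w$ if $\|\delta\|\le1$. The maps $t\mapsto u(u^{-1}t)^g$ with $g\in C_T(u^{-1}w)$ all lie in $X_\mu$.

Every centraliser in $T$ has order at least $3$, since a self-centralising subgroup of order $2$ would be a Sylow subgroup. So $|X_\mu|\lambda^{\|\delta\|}$ is at least $3\lambda^2$ if $\|\delta\|=2$, and at least $N$ otherwise. Both numbers exceed $\lambda^4\ge\lambda^s$, which contradicts (2).

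Thus $\|\delta\|\ge s$. Now (2) forces $\|\delta\|=s$, $X_\mu=1$ and $|\delta|\le1$. By (1), $X_\mu=1$ gives $D_{[v]}=Q\cap Y(\Pi_v)$. ∎

**Proof of (iii).** By Lemma 1, the stabiliser of the first two points is $Q\cap Y(\Pi)$, where the part sizes of $\Pi=\Pi_v$ have greatest common divisor $1$. This property passes to every refinement of $\Pi$.

Let $\Pi$ be any partition with this property, and suppose that $\pi\in Y(\Pi)$ fixes a point $[w]$, say $w_{i^\pi}=gw_i$ for all $i$. The order of $g$ divides every cycle length of $\pi$, and hence every part size. So $g=1$. Choosing $[w]$ therefore replaces $\Pi$ by its common refinement with $\Pi_w$. In other words, it cuts each part into $N$ pieces, possibly empty, and every such cut is available.

We have $|Q\cap Y(\Pi)|=\lceil|Y(\Pi)|/\kappa\rceil$. The order of $Y$ is minimised exactly when each part is cut *evenly*, into pieces whose sizes differ by at most $1$. If an even cut gives the trivial group, then the algorithm finishes at this step. Otherwise it must cut evenly.

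After $j$ even cuts, a part of size $n$ has become $\min(n,N^j)$ non-empty pieces. Also, $Q\cap Y(\Pi)=1$ exactly when $\Pi$ has more than $k-\kappa$ non-empty parts. So every greedy base has size $2+j$, where $j\ge0$ is least such that
$$\varepsilon_j:=\sum_{t\in T}\max(0,\mu_v(t)-N^j)<\kappa.$$

By Lemma 1, $\varepsilon_j$ is $0$ if $a<N^j$, is $(s+r)/2$ if $a=N^j$, and is at least $N-s\ge2$ if $a>N^j$. Hence
$$\varepsilon_j\ \begin{cases}=0&\text{if }k\le N^{j+1}-3,\\ =1&\text{if }k\in\{N^{j+1}-2,\ N^{j+1}-1\},\\ \ge2&\text{if }k\ge N^{j+1}.\end{cases}$$
The least $j$ is therefore $\ell$ in the exceptional cases of (iii), and $\ell-1$ otherwise. ∎

## 4. The case $k=2$

Identify $[v]$ with $v_1^{-1}v_2\in T$. Then $T\le D\le A\times\langle\sigma\rangle$, where $A$ acts naturally on $T$ and $\sigma$ is inversion.

Let $x\in T$ be the second point of a greedy base, so that $|D_x|$ is minimal. Then $x\ne1$, and $D_x$ contains conjugation by $x$. So the base has size at least $3$. It has size exactly $3$ if and only if $D_{x,y}=1$ for some $y\in T$.

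Define
$$c=\min_{y\in T}|C_A(y)|,\qquad m=\min_{1\ne\alpha\in A}|T:C_T(\alpha)|,\qquad \iota=\max_{\alpha\in A}|\{t\in T\alpha:t^2=1\}|,$$
and put $\beta=N/\iota$.

**Lemma 2.** *An element of prime order in $D$ fixes at most $N/\min(m,\beta)$ points. If $\min(m,\beta)\ge2c$, then every greedy base has size $3$.*

*Proof.* A non-trivial automorphism fixes at most $N/m$ points. Any other element of prime order is $\alpha\sigma$ with $\alpha^2=1$. It fixes $y$ exactly when $(y\alpha)^2=1$, so it fixes at most $\iota$ points.

By minimality, $|D_x|\le|D_y|\le2|C_A(y)|$ for all $y$. So $D_x$ has fewer than $2c$ elements of prime order. If $\min(m,\beta)\ge2c$, their fixed points do not cover $T$. ∎

**Proposition 3.** *If $T$ is not isomorphic to any $L_2(q)$, then $\min(m,\beta)\ge2c$.*

We prove this in Section 5. Together with Lemma 2 and the next lemma, it gives (i).

We shall twice use the following observation:
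$$\text{if }p^e\equiv1\!\!\pmod M\text{ and }M>p^{\lfloor e/2\rfloor}+1,\text{ then }\pm p^i\equiv1\!\!\pmod M\text{ forces the sign }+\text{ and }e\mid i.\tag{3}$$
To see this, reduce $i$ modulo $e$ so that $|i|\le e/2$.

**Lemma 4.** *Part (i) holds for $T=L_2(q)$.*

*Proof.* Write $q=p^f$ and $d=\gcd(2,q-1)$. As $L_2(5)\cong L_2(4)$, assume that $q\ne5$. Put
$$E=\mathrm{PGL}_2(q)\times\langle\sigma\rangle,\qquad e=|D\cap E:T|.$$
Semisimple classes of $T$ are determined by the trace up to sign, so $E$ preserves each of them. Hence
$$|(D\cap E)_z|=e\,|C_T(z)|\quad\text{for semisimple }z\in T.\tag{4}$$

*Case 1: $q\notin\{4,9\}$, or $D\le E$.* Let $y\in T$ be a map $t\mapsto\zeta t$ of the projective line, where $\zeta$ has order $M=(q-1)/d>2$. An element of $A=\mathrm{P\Gamma L}_2(q)$ that centralises or inverts $y$ preserves $\{0,\infty\}$. So it has the form $t\mapsto\nu t^{\pm p^i}$ with $0\le i<f$, and it conjugates $y$ to $y^{\pm p^i}$. If $q\notin\{4,9\}$, then (3) gives $i=0$.

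Thus, under either hypothesis, $D_y\le E$, and each element of $D_y$ has the form $(t\mapsto\nu t)$ or $(t\mapsto\nu/t)\sigma$. By (4), $|D_y|=e(q-1)/d$.

If $x$ fixed no point of the line, then (4) would give $|D_x|\ge e(q+1)/d>|D_y|$. So, after conjugating in $T$, we may assume that $x$ fixes $\infty$ but not $0$. If a non-trivial map $t\mapsto\nu t$ centralised $x$, or a map $t\mapsto\nu/t$ inverted $x$, then $x$ would fix $0$. Hence $D_{x,y}=1$.

*Case 2: $q\in\{4,9\}$ and $D\not\le E$.* Here $T$ is $A_5$ or $A_6$, and $E$ has index $2$ in $A\times\langle\sigma\rangle$. The two classes of $5$-cycles are preserved by $E$ and fused in $A$, so $D$ fuses them. They form an orbit of size $24$ or $144$ respectively, whereas at most $20$ or $90$ elements have any other given order. So $x$ has order $5$, $D_x\le E$, and $|D_x|=5e$.

Suppose that $D\ne A\times\langle\sigma\rangle$. Then $e\le d$. So either $D_x=\langle x\rangle$, which has a regular orbit, or $T=A_6$ and $|D_x|=10$. For $A_6$ we have $N/m=24$ and $\iota=46$. By Lemma 2, the non-trivial elements of $D_x$ then fix at most $5+5\cdot46<360$ points in all. In both cases the base has size $3$.

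Suppose finally that $D=A\times\langle\sigma\rangle$. Given any $y\in T$, lift $x$ and $y$ to $\hat x,\hat y\in\mathrm{SL}_2(q)$. Choose a non-zero $2\times2$ matrix $\hat w$ satisfying the three linear equations
$$\operatorname{tr}\hat w=\operatorname{tr}\hat w\hat x=\operatorname{tr}\hat w\hat y=0.$$
If $\hat w$ had rank $1$, its image would be $\hat x$-invariant, but $\hat x$ is irreducible. So $\hat w$ defines an element $w\in\mathrm{PGL}_2(q)$, and $w^2=(wx)^2=(wy)^2=1$. Thus $w$ inverts both $x$ and $y$, a classical phenomenon (compare [M]). Hence $1\ne w\sigma\in D_{x,y}$.

On the other hand, the $5$-cycle $x$ generates $T$ together with a suitable $3$-cycle $y$, and then $|D_{x,y}|\le2$. So the third greedy point leaves a stabiliser of order exactly $2$, and the base has size $4$. ∎

## 5. Proof of Proposition 3

### Alternating groups

Let $T=A_n$ with $n\ge7$. An $n$-cycle or an $(n-1)$-cycle shows that $c\le n$, and $m=\binom n2\ge2n$.

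Write $\iota_n$ for $\iota$. Considering the image of the point $n$ gives $\iota_n\le\iota_{n-1}+(n-1)\iota_{n-2}$ for $n\ge9$. Since $\iota_7=126$ and $\iota_8=448$, induction gives $\iota_n\le(n-1)!/4$. That is, $\beta\ge2n$.

### Groups of Lie type

Write $q=p^f$ and $[n]=(q^n-1)/(q-1)$. By the exceptional isomorphisms we may omit $L_3(2)$, $L_4(2)$, $U_4(2)$, $\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$. The Tits group is treated with the sporadic groups. We establish the following bounds.

| $T$ | $c\le$ | $m\ge$ | $\beta\ge$ | Smallest cases, with the bounds for $(2c,m,\beta)$ |
|---|---|---|---|---|
| $L_n(q)$, with $q\ge11$ if $n=3$ | $[n]$ | $2[n]$ | $[2][3]\cdots[n]/n!$ | $L_3(11)$: $(266,266,266)$; $L_4(3)$: $(80,80,86)$; $L_5(2)$: $(62,62,81)$ |
| $U_3(q)$ | $q^2-q+1$ | $2q^2$ | $(q^3+1)/2$ | $q=3$: $(14,18,14)$ |
| $U_n(q)$, $n\ge4$ (†) | $q^{n-1}+1$ | $q^{2n-4}$ | $q^{2n-3}/3$ | $U_4(3)$: $(56,81,81)$; $U_5(2)$: $(34,64,42)$ |
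| $\mathrm{PSp}_4(q)$, $q\ne4$ | $\gcd(2,q)(q^2+1)$ | $q^3$ | $(q+1)^2(q^2+1)/8$ | $q=3$: $(20,27,20)$; $q=8$: $(260,512,658)$ |
| $\mathrm{PSp}_{2n}(q)$, $\Omega_{2n+1}(q)$, $n\ge3$ (†) | $\gcd(2,q-1)(q^n+1)$ | $q^{n-1}(q^n-1)$ | $(q^n+1)[n]/3$ | $n=3$, $q=2$: $(18,28,21)$; $n=3$, $q=3$: $(112,234,121)$ |
| $\mathrm P\Omega^-_{2n}(q)$, $n\ge4$ (†) | $q^n+1$ | $q^{2n-2}$ | $(q^n+1)[n-1]/3$ | $\Omega_8^-(2)$: $(34,64,39)$ |
| $\mathrm P\Omega^+_8(q)$, $q\ge4$ | $6(q+1)(q^3+1)$ | $q^6$ | $q^{12}/192$ | $q=4$: $(3900,4096,87381)$ |
| $\mathrm P\Omega^+_{2n}(q)$, $n\ge5$ | $2(q+1)(q^{n-1}+1)$ | $q^{2n-2}$ | $q^{n(n-1)}/(2^{n-1}n!)$ | $\Omega_{10}^+(2)$: $(204,256,546)$ |
| exceptional, $r$ as below | $2q^r$ | $q^{2r}$ | $q^{2r}/2$ | $q^r=8$: $(32,64,32)$ |

These bounds give $\min(m,\beta)\ge2c$. In the first two rows, $m\ge2c$ is visible. Every other ratio of a bound for $m$ or $\beta$ to the bound for $c$ increases with $n$ and with $q$, where odd and even $q$ are taken separately if a gcd appears. So the last column completes the check.

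**The bounds for $\beta$.** These all come from one count.

**Lemma 5.** *If $A$ acts on a set $\Delta$ on which $T$ is transitive of rank $\rho$, then $\beta\ge|\Delta|/\rho$.*

*Proof.* Fix $\omega\in\Delta$. An element $t\in T\alpha$ with $t^2=1$ interchanges $\omega$ with some point $\omega'$, possibly equal to $\omega$. For given $\omega'$, the elements of $T\alpha$ that do this lie in one coset of $T_{\omega,\omega'}$. So $\iota\le\sum_{\omega'}|T_{\omega,\omega'}|=\rho\,|T_\omega|$. ∎

In the rows marked (†), let $\Delta$ be the set of singular $1$-spaces of the natural module, so that $\rho=3$. In the other rows, let $\Delta$ be the set of Borel subgroups. Then $\rho$ is the order of the Weyl group $W$ of the $BN$-pair. In the last three rows we use only $|\Delta|\ge|T|_p$.

**The bounds for $m$.** Clearly $m$ is at least the minimal degree of a faithful permutation representation of $T$. Except in the first row, the entry for $m$ is a lower bound for this degree, as tabulated in [GMPS, Table 4].

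For $L_n(q)$, the list of largest centralisers in [H, Theorem 2.12] gives:

* $m>N/q^4$ for $n=3$;
* $m=q^2(q^3-1)/\gcd(2,q-1)$ for $n=4$;
* $m=(q^{n-1}-1)[n]$ for $n\ge5$.

Each of these is at least $2[n]$, provided that $q\ge4$ when $n=3$.

**The bound for $c$ in linear groups.** Let $T=L_n(q)\ne L_3(4)$, and put $d=\gcd(n,q-1)$ and $M=[n]/d$. Then $M>p^{\lfloor nf/2\rfloor}+1$. For $n\ge4$ this follows from $M\ge[n]/(q-1)>q^{n-2}+1$. For $n=3$ it is clear if $d=1$. If $d=3$, then either $q=7$, where it reads $19>8$, or $q\ge13$ and $[3]/3>q^{3/2}+1$.

Let $\hat y\in\mathrm{SL}_n(q)$ have order $[n]$ in a Singer cycle, and let $y$ be its image in $T$. An automorphism centralising $y$ multiplies $\hat y$ by a central element of $\mathrm{SL}_n(q)$, so it fixes $z=\hat y^d$. The eigenvalues of $z$ are $\zeta^{q^j}$ for $0\le j<n$, where $\zeta$ has order $M$. They are distinct by (3).

The automorphism raises eigenvalues to a power $\pm p^i$, where the sign records its graph part and $i$ its field part. By (3), both parts are trivial. So $C_A(y)$ lies in the image of the Singer cycle in $\mathrm{PGL}_n(q)$, and $c\le[n]$.

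**The bound for $c$ in the other classical groups.** Write the natural module as $V_1\perp V_2$ with $|V_1|=q^{2e}$, where $V_1$ has minus type in the orthogonal cases, and:

* $e=n-1$ for $\mathrm P\Omega_{2n}^+(q)$, and for $U_n(q)$ with $n$ even;
* $e=n$ otherwise.

Let $u$ be the order of the isometry group of $V_2$. Thus $u$ is $q+1$ for $U_n(q)$ with $n$ even, $2$ for $\Omega_{2n+1}(q)$ (where $q$ is odd), $2(q+1)$ for $\mathrm P\Omega^+_{2n}(q)$, and $1$ otherwise.

The isometry group of $V_1$ contains the subgroup of order $q^e+1$ of $\mathbb F_{q^{2e}}^\times$. By Zsigmondy's theorem, we can choose $z$ in this subgroup whose order is a primitive prime divisor of $p^{2ef}-1$. The only exception in the table is $\mathrm{Sp}_6(2)$, where we take $z$ of order $9$. Let $z$ act trivially on $V_2$. Then $z$ defines an element of $T$, its order is coprime to the number of non-zero scalars, and it is irreducible on $V_1$ over the *prime* field.

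A semisimilarity that centralises $z$ modulo scalars therefore centralises $z$. By Schur's lemma it acts on $V_1$ as an element of the field $\mathbb F_{q^{2e}}$. This field contains the scalars, so the map is linear.

There are $(q^e+1)u$ isometries centralising $z$, and hence at most $(q-1)(q^e+1)u$ such similarities. Modulo scalars this leaves at most $(q^e+1)u$ elements, or $(q^e+1)u/(q+1)$ in the unitary case. The projective semisimilarities form all of $A$, except that they have index $2$ for $\mathrm{Sp}_4(2^f)$ and index $3$ for $\mathrm P\Omega_8^+(q)$ [KL, Chapter 2]. This gives the entries for $c$.

**Exceptional groups.** The relevant data are as follows.

| | ${}^2B_2$ | ${}^2G_2$ | ${}^2F_4$ | $G_2$ | ${}^3D_4$ | $F_4$ | $E_6,{}^2E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|---|
| $r$ | 1 | 1 | 2 | 2 | 4 | 4 | 6 | 7 | 8 |
| minimal degree $\ge$ | $q^2$ | $q^3$ | $q^{10}$ | $q^4$ | $q^9$ | $q^{15}$ | $q^{16}$ | $q^{27}$ | $q^{57}$ |
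| $\lvert T\rvert_p$ | $q^2$ | $q^3$ | $q^{12}$ | $q^6$ | $q^{12}$ | $q^{24}$ | $q^{36}$ | $q^{63}$ | $q^{120}$ |
| $\lvert W\rvert\le$ | 2 | 2 | 16 | 12 | 12 | 1152 | 51840 | $2^{22}$ | $2^{30}$ |

In every case $q^r\ge8$, $m\ge q^{2r}$ and $\beta\ge|T|_p/|W|\ge q^{2r}/2$. By [LL, Section 3 and Table 1], $T$ has an element whose centraliser in $A$ is a maximal torus of the inner-diagonal group, and the tori given there all have order at most $2q^r$. So $c\le2q^r$.

### The remaining groups

The remaining groups appear in the next table. The entries come from the Atlas [At], or from the minimal degrees and Lemma 5 as above. For $L_3(q)$ with $5\le q\le9$, the bounds for $c$ and $m$ were proved above.

In every other row we use an element $y$ of the stated order with $C_T(y)=\langle y\rangle$, so that $c\le|y|\,|\mathrm{Out}(T)|$. For $L_3(3)$, $L_3(4)$ and $\mathrm{Sp}_4(4)$, we divide this bound by the number of $T$-classes in $y^A$, which is $2$, $2$ and $4$ respectively.

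| $T$ | order of $y$ | $c\le$ | $m\ge$ | $\beta\ge$ |
|---|---|---|---|---|
| $L_3(3)$ | 8 | 8 | 104 | 24 |
| $L_3(4)$ | 5 | 30 | 120 | 60 |
| $L_3(q)$, $5\le q\le9$ | | $[3]$ | $2[3]$ | $q^3-q$ |
| $\mathrm{Sp}_4(4)$ | 17 | 17 | 85 | 53 |
| $\Omega_8^+(2)$ | 7 | 42 | 120 | 221 |
| $\mathrm P\Omega_8^+(3)$ | 13 | 312 | 1080 | 2767 |
| $M_{11}$, $M_{12}$, $J_1$ | 11, 11, 19 | 22 | 165 | 47 |
| other sporadic groups, ${}^2F_4(2)'$ | largest prime dividing $N$ | 71 | 315 | 213 |

In each row $\min(m,\beta)\ge2c$. This proves Proposition 3 and completes the proof of the theorem. ∎

## References

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.

[D] S. Dolfi, Orbits of permutation groups on the power set, *Arch. Math.* 75 (2000), 321–327.

[F] J. B. Fawcett, The base size of a primitive diagonal group, *J. Algebra* 375 (2013), 302–321.

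[FHLR] S. D. Freedman, H. Y. Huang, M. Lee and K. Rekvényi, On the generalised Saxl graphs of permutation groups, arXiv:2410.22613.

[GMPS] S. Guest, J. Morris, C. E. Praeger and P. Spiga, On the maximum orders of elements of finite almost simple groups and primitive permutation groups, *Trans. Amer. Math. Soc.* 367 (2015), 7665–7694.

[H] H. Y. Huang, Base sizes of primitive groups of diagonal type, *Forum Math. Sigma* 12 (2024), e2; arXiv:2303.14290.

[HR] H. Y. Huang and C. M. Roney-Dougal, Greedy bases and relational complexity of diagonal type groups, arXiv:2605.16032.

[KL] P. Kleidman and M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge University Press, 1990.

[LL] D. Leemans and M. W. Liebeck, Chiral polyhedra and finite simple groups, *Bull. London Math. Soc.* 49 (2017), 581–592; arXiv:1603.07713, whose numbering we follow.

[LS] M. W. Liebeck and A. Shalev, Simple groups, permutation groups, and probability, *J. Amer. Math. Soc.* 12 (1999), 497–520.

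[M] A. M. Macbeath, Generators of the linear fractional groups, *Proc. Sympos. Pure Math.* 12 (1969), 14–32.

[S] Á. Seress, Primitive groups with no regular orbits on the set of subsets, *Bull. London Math. Soc.* 29 (1997), 697–704.
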